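\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bd}{\mathbf{d}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Sums of conjugacy classes and nil-clean endomorphism rings]{Sums of conjugacy classes in infinite dimension\\ and nil-clean endomorphism rings}
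\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we prove that every endomorphism of a vector space of any dimension over $\F_2$ is the sum of an idempotent and an endomorphism whose fourth power is zero. This settles a problem of Breaz, C\u{a}lug\u{a}reanu, Danchev, and Micu, who expected such endomorphism rings not to be nil-clean in infinite dimension. Moreover, we show that the exponent four is optimal, and that an abelian group has a nil-clean endomorphism ring exactly when it is a bounded $2$-group. The main ingredient is a sharp existence theorem for the additive Deligne--Simpson problem in infinite dimension, valid over every field. If $u_1,\dots,u_r$ have degrees at least $d_1,\dots,d_r$ modulo the endomorphisms of rank less than the dimension, and $\sum(1-1/d_i)\geq 2$, then suitable conjugates of the $u_i$ have sum zero.
\end{abstract}

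\maketitle

\section{Introduction}\label{sec:intro}

A ring is called nil-clean if each of its elements is the sum of an idempotent and a nilpotent element. These rings were introduced by A.J.~Diesl~\cite{Diesl}. In 2013, S.~Breaz, G.~C\u{a}lug\u{a}reanu, P.~Danchev, and T.~Micu showed that a matrix ring over a field is nil-clean precisely when the field is $\F_2$~\cite{BCDM}, and this was extended to division rings in~\cite{KLZ}. Later, J.~\v{S}ter proved that over $\F_2$ the nilpotent summand can always be chosen to have fourth power zero~\cite{Ster}. The fourth power cannot be replaced by the third, and Y.~Shitov showed that this remains so for matrices of arbitrarily large size~\cite{Shitov}.

The infinite dimensional case was raised at the end of~\cite{BCDM}. The authors suspected that the endomorphism ring of a vector space of countably infinite dimension over $\F_2$ is \emph{not} nil-clean. They had determined the abelian groups of finite rank whose endomorphism rings are nil-clean, and they pointed out that a proof of their suspicion would remove the hypothesis on the rank. The results on matrices do not decide the matter, since an endomorphism need not be a direct sum of finite dimensional ones.

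The purpose of this paper is to settle this problem. The answer is the opposite of the expected one. We prove that $\End(V)$ is nil-clean for every vector space $V$ over $\F_2$, and that four is the best bound on the index of the nilpotent summand whenever $V$ is infinite dimensional (Theorem~\ref{thm:nil-clean}). It follows that the endomorphism ring of an abelian group is nil-clean if and only if the group is annihilated by a power of $2$ (Theorem~\ref{thm:groups}). It also follows that every ring in which $2$ is nilpotent embeds in a nil-clean ring (Corollary~\ref{cor:embedding}).

We obtain these results from a theorem that holds over all fields. The additive Deligne--Simpson problem asks when one can choose matrices in prescribed conjugacy classes, usually required to have no common invariant subspace, so that their sum is zero; see~\cite{Kostov}. W.~Crawley-Boevey solved it in terms of the root system of a star-shaped graph~\cite{CB}. We consider the existence of a zero sum on a space $V$ of infinite dimension. Call an endomorphism $u$ \emph{$d$-large} if $f(u)$ has rank $\dim V$ for every nonzero polynomial $f$ of degree less than $d$. Our main result (Theorem~\ref{thm:main}) says that if $u_i$ is $d_i$-large for $1\leq i\leq r$ and
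\[
\sum_{i=1}^{r}\left(1-\frac{1}{d_i}\right)\geq 2,
\]
then some conjugates of $u_1,\dots,u_r$ have sum zero. It also says that this conclusion can fail for every tuple $(d_1,\dots,d_r)$ that violates the inequality.

The closest earlier work is that of C.~de~Seguins Pazzis. Given split polynomials $p_1,\dots,p_4$ of degree two, he proved that every endomorphism of an infinite dimensional space is a sum $a_1+a_2+a_3+a_4$ with $p_i(a_i)=0$~\cite{dSP4}, and that three summands suffice for a $2$-large endomorphism~\cite{dSP3}. These statements are consequences of the cases $(2,2,2,2,1)$ and $(2,2,2,2)$ of our theorem. The theorem goes further in three respects: the polynomials need not split, the conjugacy class of each summand can be prescribed, and all degrees are allowed. The last of these is what gives decompositions with only two summands. The nil-clean property comes from the case $(2,4,4)$.

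The proof builds the conjugating maps a few dimensions at a time. In Section~\ref{sec:partial}, we introduce partial solutions and single out the admissible ones by an inequality. In Section~\ref{sec:sums}, we show that admissible partial solutions can always be enlarged. On the finite dimensional part of a partial solution where work remains to be done, the basic enlargement imitates a Coxeter functor of I.N.~Bernstein, I.M.~Gelfand, and V.A.~Ponomarev~\cite{BGP}, and our inequality is a version of the classical defect of a quiver representation. We prove everything that we need about these directly. The applications to nil-clean rings are in Section~\ref{sec:nil-clean}, and Section~\ref{sec:closing} mentions some remaining questions.

\section{Preliminaries}\label{sec:prelim}

All rings are associative and have an identity, and we use the axiom of choice freely. Unless we say otherwise, $F$ is an arbitrary field and $V$ is an $F$-vector space of infinite dimension $\kappa$. An endomorphism $u$ makes $V$ into an $F[t]$-module, with $t$ acting as $u$. The \emph{conjugates} of $u$ are the endomorphisms $g^{-1}ug$ with $g\in\GL(V)$.

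\subsection{Nil-clean rings}

\begin{definition}
A ring $R$ is \emph{nil-clean} if every element of $R$ has the form $e+n$, where $e^2=e$ and $n$ is nilpotent. If $n$ can always be chosen with $n^k=0$, and $k$ is least with this property, then $R$ is \emph{nil-clean of index $k$}.
\end{definition}

The elements $e$ and $n$ are not required to commute. The finite dimensional result that we use is the following.

\begin{theorem}[\v{S}ter~\cite{Ster}]\label{thm:Ster}
Every square matrix over $\F_2$ has the form $e+n$ with $e^2=e$ and $n^4=0$. \hfill $\qed$
\end{theorem}

We also use two textbook facts. Idempotents lift modulo a nil ideal~\cite[Theorem~21.28]{Lam}. A module over a principal ideal domain that is annihilated by a nonzero element is a direct sum of cyclic modules; this is the Pr\"ufer--Baer theorem~\cite{Kaplansky}.

\subsection{Large endomorphisms}

\begin{definition}\label{def:large}
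Let $d$ be a positive integer. An endomorphism $u$ of $V$ is \emph{$d$-large} if $\rank f(u)=\kappa$ for every nonzero $f\in F[t]$ with $\deg f<d$.
\end{definition}

\begin{remark}\label{rem:large}
The following are immediate from the definition.
\begin{enumerate}
\item Every endomorphism is $1$-large. If $u$ is $d$-large, then so is $-u$.
\item An endomorphism is $2$-large if and only if it is not the sum of a scalar and an endomorphism of rank less than $\kappa$.
\item \label{rem:companion} Let $p\in F[t]$ be monic of degree $d\geq 1$, and let $c_p\in\End(V)$ be a direct sum of $\kappa$ copies of the companion matrix of $p$. Then $c_p$ is $d$-large and $p(c_p)=0$.
\item If $\kappa$ is countable and $f(u)$ has finite rank for some $f\neq 0$, then $u$ is annihilated by a nonzero polynomial. So in countable dimension, an endomorphism that is not algebraic is $d$-large for all $d$.
\end{enumerate}
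\end{remark}

Largeness enters our construction only through the next lemma. It is a variant of Kaplansky's lemma on locally algebraic operators~\cite{Kaplansky}.

\begin{lemma}\label{lem:strings}
Let $u$ be $d$-large, let $W\subseteq V$ be a subspace with $\dim W<\kappa$, and let $m$ be a nonnegative integer. Then there are $g_1,\dots,g_m\in V$ such that the $md$ vectors $u^kg_l$, where $0\leq k<d$ and $1\leq l\leq m$, are linearly independent modulo $W$.
\end{lemma}

\begin{proof}
We may add finitely many vectors to $W$, so it is enough to treat $m=1$. There are two cases.

Case (1). Suppose that $\kappa$ is countable and that some $v\in V$ is not a torsion element of the $F[t]$-module $V$. Since $W$ is finite dimensional, $W\cap F[u]v$ lies in the span of $v,uv,\dots,u^{N-1}v$ for some $N$. Then $g_1=u^Nv$ has the required property.

Case (2). Otherwise, either $\kappa$ is uncountable, or $W$ is finite dimensional and $V$ is a torsion module. In both situations the submodule $\widehat W$ generated by $W$ has dimension less than $\kappa$. If no suitable $g_1$ exists, then the annihilator of each element of $V/\widehat W$ is generated by a monic polynomial of degree less than $d$. Choose $x\in V/\widehat W$ for which this polynomial, say $f$, has the largest degree. For any $y\in V/\widehat W$, the torsion module generated by $x$ and $y$ has an element whose annihilator is that of the whole module. This annihilator is contained in $(f)$, and so it equals $(f)$ by the choice of $x$. Hence $f$ annihilates $y$. This shows that $f(u)V\subseteq\widehat W$, which contradicts the assumption that $u$ is $d$-large.
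\end{proof}

\subsection{Signatures and star-shaped graphs}

\begin{definition}
A \emph{signature} is a nonempty tuple $\bd=(d_1,\dots,d_r)$ of positive integers. Its \emph{weight} is
\[
\wt(\bd)=\sum_{i=1}^r\left(1-\frac1{d_i}\right).
\]
The \emph{star} of $\bd$ is the tree consisting of a central vertex and $r$ arms attached to it, where the $i$th arm is a path with $d_i-1$ vertices.
\end{definition}

The star of $\bd$ is a Dynkin graph of type $A$, $D$, or $E$ exactly when $\wt(\bd)<2$. Up to order and entries equal to $1$, the signatures of weight $2$ are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, and $(2,3,6)$.

The \emph{preprojective algebra} of a quiver is obtained by adding a reverse arrow $\alpha^*$ for each arrow $\alpha$, and then dividing the path algebra by the relation $\sum_\alpha(\alpha\alpha^*-\alpha^*\alpha)=0$. It is graded by path length. Over any field, the preprojective algebra of a Dynkin quiver is finite dimensional~\cite{GP,DR}. The following consequence is known (compare~\cite{CB,VMS}). We need it only to prove that our results are sharp.

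\begin{lemma}\label{lem:Dynkin}
Suppose that $\wt(\bd)<2$, and let $x_1,\dots,x_r$ be elements of an $F$-algebra $A$ with $x_1+\dots+x_r=0$.
\begin{enumerate}[label=\rm{(\alph*)}]
\item If $x_i^{d_i}=0$ for all $i$, then there is an $N\geq 1$ such that every product of $N$ factors from $\{x_1,\dots,x_r\}$ is zero.
\item If each $x_i$ is a root of a monic polynomial of degree $d_i$ over $F$, then $x_1,\dots,x_r$ generate a finite dimensional subalgebra.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), orient the star of $\bd$ toward its center. Place $A$ at the center and $x_i^jA$ at the $j$th vertex of the $i$th arm. Let the arrows act as inclusions, and let the reverse arrows on the $i$th arm act as left multiplication by $x_i$. The preprojective relation holds at the center because $\sum x_i=0$, at the end of the $i$th arm because $x_i^{d_i}=0$, and trivially at the other vertices. Since the preprojective algebra is graded and finite dimensional, all sufficiently long paths act as zero. If $d_i=1$ then $x_i=0$. Otherwise, the path of length two that leaves the center along the $i$th arm and returns acts on $A$ as $x_i$. This proves (a).

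For (b), filter the subalgebra by degree in the $x_i$. The associated graded algebra is generated by elements of degree one that satisfy the hypotheses of (a), so it is finite dimensional.
\end{proof}

\section{Partial solutions}\label{sec:partial}

In this section and in Section~\ref{subsec:prep}, we fix a signature $\bd=(d_1,\dots,d_r)$ with $\wt(\bd)\geq 2$, together with endomorphisms $u_1,\dots,u_r$ of $V$ such that $u_i$ is $d_i$-large. We are looking for a vector space $S$ and isomorphisms $\varphi_i:S\to V$ with $\sum_i\varphi_i^{-1}u_i\varphi_i=0$.

\subsection{Partial solutions and their frontiers}

\begin{definition}\label{def:partial}
A \emph{partial solution} $\cS=(S,D,\varphi_1,\dots,\varphi_r)$ consists of a vector space $S$ with $\dim S<\kappa$, a subspace $D$ of finite codimension in $S$, and injective linear maps $\varphi_i:S\to V$ that satisfy the following axioms.
\begin{enumerate}[label=\rm{(P\arabic*)}]
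\item \label{P1} $u_i\varphi_i(D)\subseteq\varphi_i(S)$ for all $i$.
\item \label{P2} $\sum_{i}\varphi_i^{-1}u_i\varphi_i(x)=0$ for all $x\in D$.
\end{enumerate}
The finite dimensional space $L=S/D$ is the \emph{frontier} of $\cS$. A partial solution $\cS'$ \emph{extends} $\cS$ if $S\subseteq S'$, $D\subseteq D'$, and each $\varphi_i'$ restricts to $\varphi_i$.
\end{definition}

Since $\varphi_1$ is injective, we may always replace $S$ by a subspace of $V$. In particular, the partial solutions can be regarded as forming a set.

Next, we record how soon a vector of the frontier falls back, under iteration of $u_i$, into the part of $V$ that has already been reached.

\begin{definition}\label{def:flags}
Let $\cS$ be a partial solution. For $k\geq 0$, put
\[
Z_i^k=\varphi_i(S)+u_i\varphi_i(S)+\dots+u_i^k\varphi_i(S).
\]
For $k\geq 1$, put
\[
K_i^k=\{x+D\in L: u_i^k\varphi_i(x)\in Z_i^{k-1}\}.
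\]
For a subspace $M\subseteq L$, let $\rho_i^k(M)$ be the dimension of the image of $M$ in $L/K_i^k$.
\end{definition}

\begin{remark}\label{rem:flags}
These spaces have the following properties.
\begin{enumerate}
\item Each $Z_i^k$ has dimension less than $\kappa$, and $u_iZ_i^k\subseteq Z_i^{k+1}$.
\item By~\ref{P1}, the condition defining $K_i^k$ depends only on the coset $x+D$. Moreover, $K_i^1\subseteq K_i^2\subseteq\cdots$.
\item \label{rem:iso} The map $u_i\varphi_i$ induces an isomorphism $L/K_i^1\to Z_i^1/Z_i^0$.
\end{enumerate}
\end{remark}

\subsection{Admissible partial solutions}

A partial solution need not extend to a complete one. We will work with those in which the subspaces $K_i^k$ do not overlap too much.

\begin{definition}\label{def:admissible}
The \emph{defect} of a subspace $M$ of the frontier is
\[
\delta(M)=\dim M-\sum_{i=1}^r\frac1{d_i}\sum_{k=1}^{d_i-1}\dim(M\cap K_i^k).
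\]
A partial solution is \emph{admissible} if $\delta(M)\geq 0$ for every subspace $M$ of its frontier.
\end{definition}

\begin{example}
Every partial solution with $D=S$ is admissible. Now let $\bd=(3,3,3)$, $S=F$, and $D=0$, and write $v_i=\varphi_i(1)$.
\begin{enumerate}[label=\rm{(\alph*)}]
\item If $v_i,u_iv_i,u_i^2v_i$ are linearly independent for $i=2,3$, then $\delta(L)\geq 1/3$ whatever $v_1$ may be. So $\cS$ is admissible.
\item If $v_1$ and $v_2$ are eigenvectors of $u_1$ and $u_2$, respectively, then $\delta(L)\leq -1/3$. In this case, $\cS$ has no extension with $1\in D'$ unless $v_3$ is an eigenvector of $u_3$ with the appropriate eigenvalue.
\end{enumerate}
\end{example}

The hypothesis on the weight is used only in the following lemma.

\begin{lemma}\label{lem:admissible}
Let $\cS$ be admissible.
\begin{enumerate}[label=\rm{(\alph*)}]
\item For each $i$, we have $\bigcap_{j\neq i}K_j^1=0$.
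\item For each subspace $M\subseteq L$, we have $\displaystyle\sum_{i=1}^r\frac1{d_i}\sum_{k=1}^{d_i-1}\rho_i^k(M)\geq\dim M$.
\end{enumerate}
\end{lemma}

\begin{proof}
A line $M$ contained in $\bigcap_{j\neq i}K_j^1$ would lie in $K_j^k$ for all $j\neq i$ and all $k\geq 1$. It would then satisfy
\[
\delta(M)\leq 1-\sum_{j\neq i}\left(1-\frac1{d_j}\right)=2-\wt(\bd)-\frac1{d_i}<0.
\]
This proves (a). For (b), substitute $\dim(M\cap K_i^k)=\dim M-\rho_i^k(M)$ in the definition of the defect. The sum in (b) is then seen to equal $\delta(M)+(\wt(\bd)-1)\dim M$, which is at least $\dim M$.
\end{proof}

\section{Sums of conjugacy classes}\label{sec:sums}

We now prove the main theorem. The argument has three steps.
\begin{enumerate}
\item An admissible partial solution has an admissible extension in which the equation holds on all of the old space $S$ (Lemmas~\ref{lem:advance} and~\ref{lem:advance admissible}).
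\item Any given vector of $V$ can be brought into the image of any given $\varphi_i$ without losing admissibility (Lemma~\ref{lem:adjoin} and Proposition~\ref{prop:extension}).
\item A transfinite sequence of such extensions has a complete solution as its union (Theorem~\ref{thm:main}).
\end{enumerate}

\subsection{Preparatory lemmas}\label{subsec:prep}

For a partial solution $\cS$, define
\[
\Delta:L\to\bigoplus_{i=1}^rL/K_i^1,\qquad \Delta(x)=(x+K_1^1,\dots,x+K_r^1),
\]
and let $\varepsilon_i:L/K_i^1\to\coker\Delta$ be the map induced by the inclusion of the $i$th summand. Suppose that $\cS$ is admissible. Then $\Delta$ is injective by Lemma~\ref{lem:admissible}(a). Each $\varepsilon_i$ is injective as well, because if $\Delta(x)$ lies in the $i$th summand, then $x\in\bigcap_{j\neq i}K_j^1=0$.

We mark the objects attached to an extension $\cS'$ with a prime.

\begin{lemma}\label{lem:advance}
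An admissible partial solution $\cS$ has an extension $\cS'$ with the following properties.
\begin{enumerate}[label=\rm{(\alph*)}]
\item $D'=S$, and $Z_i^1\subseteq\varphi_i'(S')$ for all $i$.
\item The frontier $L'$ can be identified with $\coker\Delta$ in such a way that
\[
K_i'^{\,k}=\varepsilon_i\bigl(K_i^{k+1}/K_i^1\bigr)\qquad\text{for all $i$ and all } 1\leq k\leq d_i-1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
First, we construct $S'$. Write $Z_i^1=\varphi_i(S)\oplus Y_i$, and form the external direct sum
\[
P=S\oplus Y_1\oplus\dots\oplus Y_r.
\]
Define $\iota_i:Z_i^1\to P$ by $\iota_i(\varphi_i(x)+y)=x+y$ for $x\in S$ and $y\in Y_i$. Define $\sigma:S\to P$ by
\[
\sigma(x)=\sum_{i=1}^r\iota_i\bigl(u_i\varphi_i(x)\bigr).
\]
By~\ref{P1} and~\ref{P2}, the map $\sigma$ vanishes on $D$. Remark~\ref{rem:flags}(\ref{rem:iso}) identifies $P/S$ with $\bigoplus_iL/K_i^1$, and under this identification the map $L\to P/S$ induced by $\sigma$ is $\Delta$. Since $\Delta$ is injective, $\sigma(x)\in S$ implies that $x\in D$, and hence that $\sigma(x)=0$. So $S\cap\sigma(S)=0$, and we may regard $S$ as a subspace of
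\[
S'=P/\sigma(S).
\]
Put $D'=S$. Then $L'=S'/S=\coker\Delta$, which is finite dimensional.

Next, we construct $\varphi_i'$. Let $\bar\iota_i:Z_i^1\to S'$ be the map induced by $\iota_i$. It agrees with $\varphi_i^{-1}$ on $Z_i^0$, and it induces $\varepsilon_i$ on $Z_i^1/Z_i^0$. Therefore, $\bar\iota_i$ is injective. Choose a basis $c_1,\dots,c_m$ of a complement of $\bar\iota_i(Z_i^1)$ in $S'$. By Lemma~\ref{lem:strings}, there are $g_1,\dots,g_m\in V$ such that
\begin{equation}\label{eq:generic}
\text{the vectors $u_i^kg_l$ with $0\leq k<d_i$ are linearly independent modulo $Z_i^{d_i}$.}
\end{equation}
Let $G_i$ be the span of $g_1,\dots,g_m$. Define $\varphi_i'$ to be the inverse of $\bar\iota_i$ on $\bar\iota_i(Z_i^1)$, and set $\varphi_i'(c_l)=g_l$. Then $\varphi_i'$ is injective, extends $\varphi_i$, and has image $Z_i^1\oplus G_i$.

Axiom~\ref{P1} holds for $\cS'$ because $u_i\varphi_i(S)\subseteq Z_i^1$. For $x\in S$, the sum in~\ref{P2} is the image of $\sigma(x)$ in $S'$, which is zero. Thus $\cS'$ is a partial solution, and (a) holds.

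It remains to compute $K_i'^{\,k}$ for $1\leq k\leq d_i-1$. We have
\[
Z_i'^{\,k-1}=Z_i^k+G_i+u_iG_i+\dots+u_i^{k-1}G_i.
\]
Let $x'\in S'$, and write $\varphi_i'(x')=z+g$ with $z\in Z_i^1$ and $g\in G_i$. Both $u_i^kz$ and $Z_i^k$ lie in $Z_i^{d_i}$. So~\eqref{eq:generic} shows that $u_i^k(z+g)\in Z_i'^{\,k-1}$ if and only if $g=0$ and $u_i^kz\in Z_i^k$. Write $z=u_i\varphi_i(x)+\varphi_i(y)$ with $x,y\in S$. Then $u_i^kz\in Z_i^k$ if and only if $x+D\in K_i^{k+1}$. Finally, if $g=0$, then the class of $x'$ in $L'$ is the image under $\varepsilon_i$ of the class of $x$ in $L/K_i^1$. This proves (b).
\end{proof}

\begin{lemma}\label{lem:advance admissible}
The extension $\cS'$ of Lemma~\ref{lem:advance} is admissible.
\end{lemma}

\begin{proof}
Let $M'$ be a subspace of $L'$. Put
\[
U_i=\varepsilon_i^{-1}(M')\qquad\text{and}\qquad M=\{x\in L: x+K_i^1\in U_i\text{ for all }i\}.
\]
The map $\bigoplus_iU_i\to M'$ given by the $\varepsilon_i$ has kernel $\Delta(M)$, and so
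\begin{equation}\label{eq:dimension}
\dim M'\geq\sum_{i=1}^r\dim U_i-\dim M.
\end{equation}
For every $k\geq 1$, the image of $U_i$ in $L/K_i^k$ contains the image of $M$. Taking $k=1$ gives $\dim U_i\geq\rho_i^1(M)$. Since $\varepsilon_i$ is injective, Lemma~\ref{lem:advance}(b) also gives
\begin{equation}\label{eq:intersection}
\dim\bigl(M'\cap K_i'^{\,k}\bigr)=\dim\bigl(U_i\cap(K_i^{k+1}/K_i^1)\bigr)\leq\dim U_i-\rho_i^{k+1}(M)
\end{equation}
for $1\leq k\leq d_i-1$. Substituting~\eqref{eq:dimension} and~\eqref{eq:intersection} in the definition of the defect, we find that
\begin{align*}
\delta'(M')&\geq\sum_{i=1}^r\frac1{d_i}\left(\dim U_i+\sum_{k=2}^{d_i}\rho_i^k(M)\right)-\dim M\\
&\geq\sum_{i=1}^r\frac1{d_i}\sum_{k=1}^{d_i}\rho_i^k(M)-\dim M.
\end{align*}
The last expression is nonnegative by Lemma~\ref{lem:admissible}(b).
\end{proof}

The vectors $g_l$ above were ours to choose. To make the maps $\varphi_i$ surjective, we must also be able to include a vector over which we have no control.

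\begin{lemma}\label{lem:adjoin}
Let $\cS$ be admissible, let $1\leq i\leq r$, and let $v\in V$. Then $\cS$ has an admissible extension $\cS'$ such that $\dim S'/S\leq 1$ and $v\in Z_i'^{\,k}$ for some $k$.
\end{lemma}

\begin{proof}
Let $Z=\bigcup_kZ_i^k$, which is a $u_i$-invariant subspace. If $v\in Z$, take $\cS'=\cS$. Assume from now on that $v\notin Z$.

We claim that some $w\in v+Z$ has the following property for all $h\in F[t]$ and all $k\geq 0$:
\begin{equation}\label{eq:reduced}
\text{if $\deg h\leq k$ and $h(u_i)w\in Z$, then $h(u_i)w\in Z_i^k$.}
\end{equation}
If the class of $v$ in $V/Z$ has zero annihilator, take $w=v$. Otherwise, let $f$ be the monic generator of this annihilator, and let $n=\deg f$. Choose $w\in v+Z$ and $m\geq 0$ with $f(u_i)w\in Z_i^m$ and $m$ as small as possible. Suppose that $m>n$. We can write $f(u_i)w=u_i^ms+z$ with $s\in Z_i^0$ and $z\in Z_i^{m-1}$. Since $f$ is monic,
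\[
f(u_i)\bigl(w-u_i^{m-n}s\bigr)\in Z_i^{m-1},
\]
which contradicts the choice of $m$. Hence $f(u_i)w\in Z_i^n$. Any $h$ as in~\eqref{eq:reduced} has the form $h_1f$ with $\deg h_1\leq k-n$, and so $h(u_i)w\in Z_i^k$. This proves the claim.

Let $S'=S\oplus Fc$ for a new vector $c$, and let $D'=D$, so that $L'=L\oplus Fc$. Extend $\varphi_i$ by setting $\varphi_i'(c)=w$. For $j\neq i$, extend $\varphi_j$ by setting $\varphi_j'(c)=g_j$, where Lemma~\ref{lem:strings} is used to choose $g_j$ so that $g_j,u_jg_j,\dots,u_j^{d_j-1}g_j$ are linearly independent modulo $Z_j^{d_j-1}$. These maps are injective, so $\cS'$ is a partial solution. Also, $v\in w+Z$ lies in some $Z_i'^{\,k}$.

We now check admissibility. For $j\neq i$ and $1\leq k\leq d_j-1$, the choice of $g_j$ shows that $u_j^k(\varphi_j(x)+\lambda g_j)$ lies in $Z_j'^{\,k-1}$ if and only if $\lambda=0$ and $u_j^k\varphi_j(x)\in Z_j^{k-1}$. That is,
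\[
K_j'^{\,k}=K_j^k.
\]
For the index $i$ and any $k\geq1$, we have
\[
K_i'^{\,k}\cap L=K_i^k.
\]
Indeed, suppose that $x\in S$ and $u_i^k\varphi_i(x)=z+h(u_i)w$, where $z\in Z_i^{k-1}$ and $\deg h\leq k-1$. Then $h(u_i)w\in Z$, so $h(u_i)w\in Z_i^{k-1}$ by~\eqref{eq:reduced}, and hence $x+D\in K_i^k$. The reverse inclusion is clear.

Let $M'\subseteq L'$ be a subspace, and put $M=M'\cap L$ and $\eta=\dim M'/M$. The two displayed equalities give
\[
M'\cap K_j'^{\,k}=M\cap K_j^k\quad(j\neq i),\qquad \dim\bigl(M'\cap K_i'^{\,k}\bigr)\leq\dim\bigl(M\cap K_i^k\bigr)+\eta
\]
for all values of $k$ that occur in the defect. Therefore,
\[
\delta'(M')\geq\delta(M)+\eta-\frac{d_i-1}{d_i}\,\eta\geq 0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:extension}
Let $\cS$ be admissible, let $1\leq i\leq r$, and let $v\in V$. Then $\cS$ has an admissible extension $\cS'$ such that $S'/S$ is finite dimensional, $S\subseteq D'$, and $v\in\varphi_i'(S')$.
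\end{proposition}

\begin{proof}
By Lemma~\ref{lem:adjoin}, we may assume that $v\in Z_i^k$ for some $k\geq 1$. The extension of Lemmas~\ref{lem:advance} and~\ref{lem:advance admissible} satisfies $Z_i^l\subseteq Z_i'^{\,l-1}$ for all $l\geq 1$. Applying it $k$ times gives the result.
\end{proof}

\subsection{The existence of zero sums}

\begin{theorem}\label{thm:main}
Let $V$ be an infinite dimensional vector space over a field, and let $\bd=(d_1,\dots,d_r)$ be a signature. The following are equivalent.
\begin{enumerate}[label=\rm{(\alph*)}]
\item $\sum_{i=1}^r(1-1/d_i)\geq 2$.
\item Whenever $u_1,\dots,u_r\in\End(V)$ and each $u_i$ is $d_i$-large, there are conjugates $a_i$ of $u_i$ with $a_1+\dots+a_r=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
First, assume (a), and let $u_1,\dots,u_r$ be as in (b). Fix a basis of $V$, and list all pairs consisting of an index in $\{1,\dots,r\}$ and a basis vector as $(i_\alpha,v_\alpha)$ for $\alpha<\kappa$. We define an increasing chain of admissible partial solutions $\cS_\alpha$ for $\alpha<\kappa$. Let $\cS_0$ be the partial solution with $S_0=0$. Obtain $\cS_{\alpha+1}$ by applying Proposition~\ref{prop:extension} to $\cS_\alpha$, $i_\alpha$, and $v_\alpha$. At a limit ordinal $\lambda<\kappa$, take the union of the earlier terms. Axioms~\ref{P1} and~\ref{P2} pass to the union. Each successor step adds finitely many dimensions, so $\dim S_\lambda\leq|\lambda|<\kappa$. Since $S_\alpha\subseteq D_{\alpha+1}$, we have $D_\lambda=S_\lambda$. Hence $\cS_\lambda$ is an admissible partial solution.

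Let $S$ be the union of all the $S_\alpha$, which is also the union of all the $D_\alpha$. The resulting maps $\varphi_i:S\to V$ are injective, and their images contain a basis of $V$. So they are isomorphisms, and $\sum_i\varphi_i^{-1}u_i\varphi_i=0$ by~\ref{P2}. The endomorphisms $a_i=\varphi_1\varphi_i^{-1}u_i\varphi_i\varphi_1^{-1}$ are as required.

Conversely, assume that $\wt(\bd)<2$. For $i<r$, let $u_i$ be a direct sum of $\kappa$ nilpotent Jordan blocks of size $d_i$. Let $u_r$ be the direct sum of $\kappa$ nilpotent Jordan blocks of size $d_r$ and the identity of a one dimensional space. Each $u_i$ is $d_i$-large. Suppose that conjugates $a_i$ of the $u_i$ have sum zero. Every $a_i^{d_i}$ has finite rank. Apply Lemma~\ref{lem:Dynkin}(a) in the quotient of $\End(V)$ by the ideal of endomorphisms of finite rank. We obtain an $N\geq 1$ such that every product of $N$ factors from $\{a_1,\dots,a_r\}$ has finite rank.

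Let $W$ be the sum of the images of these products. Then $W$ is finite dimensional and invariant under every $a_i$. It contains the image of $a_r^N$, and hence the eigenvector of $a_r$ with eigenvalue $1$. Consequently, $\tr(a_r|_W)=1$, while $\tr(a_i|_W)=0$ for $i<r$. This contradicts $\sum_ia_i=0$, and so (b) fails.
\end{proof}

\begin{corollary}\label{cor:polynomials}
Let $p_1,\dots,p_s\in F[t]$ be monic polynomials of positive degree, and let $u\in\End(V)$ be $d$-large. If
\[
\wt(\deg p_1,\dots,\deg p_s,d)\geq 2,
\]
then $u=a_1+\dots+a_s$ for some $a_i\in\End(V)$ with $p_i(a_i)=0$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $c_{p_1},\dots,c_{p_s},-u$, in the notation of Remark~\ref{rem:large}(\ref{rem:companion}). This writes a conjugate of $u$ as a sum of conjugates of the $c_{p_i}$. Now conjugate the whole equation.
\end{proof}

\begin{example}\label{ex:consequences}
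The following statements hold over every field.
\begin{enumerate}[label=\rm{(\alph*)}]
\item If $a$ is $2$-large, then every endomorphism of $V$ is a sum of four conjugates of $a$, and every $2$-large endomorphism is a sum of three conjugates of $a$. These are the signatures $(2,2,2,2,1)$ and $(2,2,2,2)$.
\item Every $2$-large endomorphism is a sum of two endomorphisms with fourth power zero. This is the signature $(4,4,2)$.
\item Every $6$-large endomorphism is the sum of an idempotent and an endomorphism with cube zero. This is the signature $(2,3,6)$. In countable dimension, it applies to every endomorphism that is not algebraic.
\end{enumerate}
\end{example}

\section{Nil-clean endomorphism rings}\label{sec:nil-clean}

\subsection{Two further lemmas}

The first lemma deals with the endomorphisms to which Corollary~\ref{cor:polynomials} does not apply. A similar reduction, for polynomials of degree one, is used in~\cite{dSP3}.

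\begin{lemma}\label{lem:splitting}
Suppose that $F$ is finite. Let $u\in\End(V)$, and suppose that $\rank f(u)<\kappa$ for some nonzero $f\in F[t]$. Then $V=V_0\oplus V_1$, where $V_0$ is a $u$-invariant subspace with $\dim V_0<\kappa$, and $V_1$ is a direct sum of finite dimensional $u$-invariant subspaces.
\end{lemma}

\begin{proof}
Let $I=f(u)V$. The module $V/I$ is annihilated by $f$, so it is a direct sum of cyclic modules. Choose vectors $v_j\in V$, for $j\in J$, whose classes generate the summands, and let $f_j$ be the monic generator of the annihilator of $v_j+I$. Call the pair $(f_j,f_j(u)v_j)$ the \emph{type} of $j$. Its first entry is one of the finitely many monic divisors of $f$, and its second entry lies in $I$. Since $F$ is finite, $I$ has fewer than $\kappa$ elements. Hence there are fewer than $\kappa$ types.

Let $J_0\subseteq J$ contain exactly one index of each type that occurs, and put
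\[
V_0=I+\sum_{j\in J_0}F[u]v_j.
\]
This subspace is invariant and has dimension less than $\kappa$. For $j\in J\setminus J_0$, let $w_j=v_j-v_{j_0}$, where $j_0\in J_0$ has the same type as $j$. Then $f_j(u)w_j=0$. The module $V/V_0$ is the direct sum, over $j\in J\setminus J_0$, of the cyclic modules generated by $v_j+V_0=w_j+V_0$, and the $j$th summand is isomorphic to $F[t]/(f_j)$. It follows that $F[u]w_j$ maps isomorphically onto this summand. Therefore, the sum $V_1$ of the subspaces $F[u]w_j$ is direct and is a complement of $V_0$.
\end{proof}

The second lemma gives the lower bound on the index. Shitov~\cite{Shitov} obtained his bound from direct sums of an odd number of copies of a $4\times4$ matrix. We need an obstruction that survives for infinitely many copies. The dimension count in the proof is the additive form of an inequality of L.L.~Scott~\cite{Scott}, which is familiar from the Deligne--Simpson problem.

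\begin{lemma}\label{lem:index three}
Let $f=t^4+t^3+1\in\F_2[t]$. No nonzero $\F_2$-algebra contains elements $e$ and $n$ with $e^2=e$, $n^3=0$, and $f(e+n)=0$.
\end{lemma}

\begin{proof}
Suppose that such elements exist, and put $u=e+n$, so that $e+n+u=0$. Since $\wt(2,3,4)<2$, Lemma~\ref{lem:Dynkin}(b) shows that $e$ and $n$ generate a nonzero finite dimensional algebra. Extend scalars to an algebraic closure of $\F_2$, and let $U$ be a simple module, of dimension $m$. We regard $e$, $n$, and $u$ as elements of $E=\End(U)$. For $a\in E$, let $C(a)$ be its centralizer and let $z(a)=\dim C(a)$.

Consider the linear map
\[
E/C(e)\oplus E/C(n)\oplus E/C(u)\to E,\qquad (x_1,x_2,x_3)\mapsto[x_1,e]+[x_2,n]+[x_3,u].
\]
The orthogonal complement of its image under the trace form is $C(e)\cap C(n)\cap C(u)$, which consists of the scalars by Schur's lemma. So the image has dimension $m^2-1$. The kernel contains the classes of all triples $(x,x,x)$, and these also form a space of dimension $m^2-1$. Hence
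\begin{equation}\label{eq:Scott}
z(e)+z(n)+z(u)\leq m^2+2.
\end{equation}

The polynomial $f$ is irreducible. If $\theta$ is one of its roots, then its four roots are
\[
\theta_1=\theta,\qquad\theta_2=\theta^2,\qquad\theta_3=\theta^4=\theta^3+1,\qquad\theta_4=\theta^8=\theta^3+\theta^2+\theta.
\]
These are linearly independent over $\F_2$, and their sum is $1$. In particular, $u$ is diagonalizable. Let $m_j$ be the multiplicity of $\theta_j$, let $l=\rank e$, and let $\nu_j=\dim(\ker n^j/\ker n^{j-1})$. Then
\[
z(e)=l^2+(m-l)^2,\qquad z(n)=\nu_1^2+\nu_2^2+\nu_3^2,\qquad z(u)=m_1^2+m_2^2+m_3^2+m_4^2,
\]
where $\sum\nu_j=\sum m_j=m$. So the left side of~\eqref{eq:Scott} is at least $(\frac12+\frac13+\frac14)m^2$, which forces $m\leq 4$.

Taking traces in $u=e+n$ gives $\sum_jm_j\theta_j=l=l\sum_j\theta_j$. Thus every $m_j$ has the same parity as $l$. This leaves three cases.

Case (1). If $l$ is odd, then $m=4$ and every $m_j$ equals $1$. We get $z(e)=10$, $z(n)\geq 6$, and $z(u)=4$, for a total of at least $20$.

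Case (2). If $l$ is even and $m=4$, then $z(e)\geq 8$, $z(n)\geq 6$, and $z(u)\geq 8$, for a total of at least $22$.

Case (3). If $l$ is even and $m=2$, then $e$ and $u$ are scalars, and $z(e)+z(u)=8$.

The right side of~\eqref{eq:Scott} is $18$ in the first two cases and $6$ in the third, so each case is impossible.
\end{proof}

\subsection{Vector spaces}

\begin{theorem}\label{thm:nil-clean}
Let $V$ be a vector space of any dimension over $\F_2$. Every endomorphism of $V$ has the form $e+n$ with $e^2=e$ and $n^4=0$. If $V$ is infinite dimensional, then $\End(V)$ is nil-clean of index exactly $4$.
\end{theorem}

\begin{proof}
We prove the first statement by transfinite induction on $\kappa=\dim V$. For finite $\kappa$, it is Theorem~\ref{thm:Ster}. Suppose that $\kappa$ is infinite, and let $u\in\End(V)$.

If $u$ is $4$-large, then Corollary~\ref{cor:polynomials} applies with $p_1=t^2-t$ and $p_2=t^4$, since $\wt(2,4,4)=2$. If $u$ is not $4$-large, then by Lemma~\ref{lem:splitting}, the space $V$ is a direct sum of $u$-invariant subspaces of dimension less than $\kappa$. By induction, $u$ has the required form on each of them, and we take the direct sum of these decompositions.

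For the second statement, let $f=t^4+t^3+1$. The endomorphism $c_f$ is annihilated by $f$. By Lemma~\ref{lem:index three}, it is not of the form $e+n$ with $e^2=e$ and $n^3=0$.
\end{proof}

\begin{remark}
Over any other field, $\End(V)$ fails to be nil-clean for every $V\neq 0$. Indeed, if a nonzero scalar $\lambda$ equals $e+n$, then $e=\lambda-n$ is invertible. So $e=1$ and $\lambda-1$ is nilpotent, which means that $\lambda=1$.
\end{remark}

\subsection{Abelian groups}

We can now complete the classification that was begun in~\cite{BCDM}. We use the observation, due to Diesl~\cite{Diesl}, that $2$ is nilpotent in every nil-clean ring. To see this, write $2=e+n$. Then $e$ commutes with $n$ and $en=e$, so $e$ is nilpotent and hence zero.

\begin{theorem}\label{thm:groups}
The endomorphism ring of an abelian group $G$ is nil-clean if and only if $2^mG=0$ for some $m\geq1$.
\end{theorem}

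\begin{proof}
The condition is necessary by the observation above. Conversely, suppose that $2^mG=0$. Then $G=G_1\oplus\dots\oplus G_m$, where $G_k$ is a free $\Z/2^k\Z$-module. For $\psi\in\End(G)$, let $\pi_k(\psi)$ be the endomorphism of $G_k/2G_k$ induced by the component $G_k\to G_k$ of $\psi$.

Write $G[2^k]$ for the subgroup annihilated by $2^k$. For $0\leq j\leq k\leq m$ with $j<m$, the subgroup
\[
H_{j,k}=2^j\,G[2^k]+2^{j+1}G
\]
is invariant under every endomorphism of $G$. We have $H_{j,j}=2^{j+1}G$ and $H_{j,m}=2^jG$, so these subgroups form a finite chain from $0$ to $G$. For $j<k$, the factor $H_{j,k}/H_{j,k-1}$ is identified with $2^jG_k/2^{j+1}G_k\cong G_k/2G_k$, and $\psi$ acts on it as $\pi_k(\psi)$. It follows that
\[
\pi=(\pi_1,\dots,\pi_m):\End(G)\to\prod_{k=1}^m\End(G_k/2G_k)
\]
is a ring homomorphism. Its kernel acts as zero on every factor of the chain, and so it is a nilpotent ideal. Also, $\pi$ is surjective because each $G_k$ is free over $\Z/2^k\Z$.

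Let $\psi\in\End(G)$. By Theorem~\ref{thm:nil-clean}, we have $\pi(\psi)=\bar e+\bar n$ with $\bar e^2=\bar e$ and $\bar n^4=0$. Lift $\bar e$ to an idempotent $e\in\End(G)$. Then $(\psi-e)^4\in\ker\pi$, and so $\psi-e$ is nilpotent.
\end{proof}

\begin{corollary}\label{cor:embedding}
A ring $R$ is isomorphic to a subring of a nil-clean ring if and only if $2$ is nilpotent in $R$. Every $\F_2$-algebra embeds in a ring that is nil-clean of index $4$. In particular, a nil-clean ring can contain elements $x$ and $y$ with $xy=1$ and $yx\neq 1$.
\end{corollary}

\begin{proof}
We have seen that $2$ must be nilpotent. If it is, then left multiplication embeds $R$ in the endomorphism ring of its additive group, which is nil-clean by Theorem~\ref{thm:groups}. An $\F_2$-algebra acts faithfully on some infinite dimensional vector space $V$ over $\F_2$, and Theorem~\ref{thm:nil-clean} applies to $\End(V)$. For the last statement, take $y\in\End(V)$ to be injective but not surjective, and let $x$ be a left inverse of $y$.
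\end{proof}

\section{Closing remarks}\label{sec:closing}

We have determined the signatures for which largeness alone guarantees a zero sum of conjugates, and we have deduced that endomorphism rings of vector spaces over $\F_2$ are nil-clean in all dimensions. The field $\F_2$ played a limited role in the second result. A $4$-large endomorphism is the sum of an idempotent and a nilpotent over every field, and the field matters only for the endomorphisms that are close to being algebraic of degree at most three.

For a signature of weight less than $2$, Theorem~\ref{thm:main} says that some tuples of conjugacy classes admit no zero sum, but it does not say which ones. The proof suggests that the answer involves traces on finite dimensional invariant subspaces. For three split quadratic summands, such conditions are studied in~\cite{dSP3}.

Our construction is purely algebraic and gives no control over norms. In fact, the theorem is false for bounded operators on a Hilbert space. A sum of four bounded square-zero operators is a commutator~\cite{WW}, so it cannot be the identity, although $(2,2,2,2,1)$ has weight $2$.

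Finally, it is natural to ask whether the inequality $\wt(\bd)\geq 2$ also guarantees that $d_i$-large automorphisms have conjugates whose \emph{product} is the identity. The theorem of de~Seguins Pazzis that every automorphism of an infinite dimensional space is a product of four involutions~\cite{dSPinv} is consistent with this. We have not proved the multiplicative statement, which would require a different notion of frontier.

\end{document}
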